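# Sharper Stackelberg Strategies for Routing Flow over Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

Users who selfishly route flow over time build queues, and a network manager can limit the damage by lowering capacities before routes are chosen. Bhaskar, Fleischer and Anshelevich showed that, for constant inflow, the manager can keep the completion time within a factor $\mathrm e/(\mathrm e-1)$ of optimal and the total delay within a factor $2\mathrm e/(\mathrm e-1)\approx 3.164$. We lower the second factor to $6/(\pi^2-6)<1.551$, and show that no strategy guarantees $1.504$. For the completion time, we remove the assumption of constant inflow and find the best possible factors: exactly $2$ for arbitrary inflow, and exactly $\mathrm e/(\mathrm e-1)$ for constant or nondecreasing inflow.

## 1 Introduction

In a temporal routing game, flow is released at a source and each infinitesimal player tries to reach a sink as early as possible. An edge has a fixed delay and serves flow at a bounded rate. Flow that cannot be served at once waits in a queue. Players ignore a long route until the queues on the short routes make it competitive, so an equilibrium leaves capacity idle that a planner would use.

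Two standard measures of this loss are the *completion time*, when the last player arrives, and the *total delay*, which is the sum of all arrival times. The worst ratios of equilibrium to optimum are the *time price of anarchy* and the *total delay price of anarchy*.

Bhaskar, Fleischer and Anshelevich [1] let a network manager move first, as a Stackelberg leader, and lower capacities. Their leader sets each capacity to the amount used by the static flow underlying a quickest flow. For constant inflow this enforces the factors $\mathrm e/(\mathrm e-1)$ and $2\mathrm e/(\mathrm e-1)$ for the two objectives. Their analysis needs the inflow rate to equal the value of the static flow, so in general the leader must also *meter* the entry to the network.

This leaves three questions. Is the extra factor of 2 for total delay necessary? Could another choice of capacities beat $\mathrm e/(\mathrm e-1)$ for the completion time? What can be enforced when the inflow varies?

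**Our Contribution.** The table summarizes our answers. The lower bounds hold against every choice of capacities, with or without a meter.

| Objective | Inflow | Enforced in [1] | Enforced here | Lower bound |
|---|---|---|---|---|
| Total delay | constant | $2\mathrm e/(\mathrm e-1)\approx3.164$ | $6/(\pi^2-6)\approx1.551$ | $1.504$ |
| Completion time | constant | $\mathrm e/(\mathrm e-1)$, with a meter | $\mathrm e/(\mathrm e-1)$, no meter | $\mathrm e/(\mathrm e-1)$ |
| Completion time | nondecreasing | none | $\mathrm e/(\mathrm e-1)$ | $\mathrm e/(\mathrm e-1)$ |
| Completion time | arbitrary | none | $2$ | $2$ |

- The strategies in the first three rows change only the edges leaving the source. The strategy in the last row uses only a meter, whose rate does not depend on the inflow profile.
- The total delay bound needs a new strategy: we show that the worst-case factor for the strategy of [1] is exactly 2.
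- For constant inflow, a single strategy enforces $\mathrm e/(\mathrm e-1)$ for the completion time and $\mathrm e-1+\varepsilon$ for the total delay.

The strategies are computed by linear programming. For total delay, a polynomial running time costs an arbitrarily small $\varepsilon$. We do not determine the exact constant for total delay, and a gap of about 3% remains.

**Related Work.** Ford and Fulkerson [6] introduced flows over time, and Gale [7] proved that earliest arrival flows exist. The game is due to Koch and Skutella [8]. Cominetti, Correa and Larré [3] established existence and the structure of equilibria for general inflows.

The work closest to ours, after [1], is by Correa, Cristi and Oosterwijk [4]. They show that a meter alone enforces $\mathrm e/(\mathrm e-1)$ for the completion time under constant inflow. We use two ideas from these papers: the loss at equilibrium is bounded by the volume of the queues, and the growth of this volume is bounded by a logarithm. These appear below as Lemma 2 and Theorem 3(i). To our knowledge, $2\mathrm e/(\mathrm e-1)$ was the best known guarantee for total delay, and none was known for variable inflow in general networks.

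Examples with time price of anarchy tending to $\mathrm e/(\mathrm e-1)$ are known when the leader does nothing [1, 4, 8]. Schmand, Schürenberg and Strehler [11] give such examples on chains of parallel edges. Our lower bounds also use chains, but must hold after any reduction of capacities. Equilibria on chains are known to behave monotonically in several senses [2, 4, 9], and Lemma 14 is a statement of this kind.

## 2 Model, Notation and Definitions

Let $G=(V,E)$ be a directed graph with source $s$ and sink $t$. Edge $e$ has capacity $c_e>0$ and delay $d_e\ge0$. Parallel edges are allowed. We assume that every vertex is reachable from $s$, that no edge enters $s$ or leaves $t$, and that every directed cycle has positive delay. Euler's number is written $\mathrm e$.

**Static Flows.** A static $s$-$t$ flow $f$ has value $|f|$ and cost $d(f)=\sum_e d_ef_e$. It is *feasible* if $f_e\le c_e$ on every edge.

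**Temporal Routing Games.** A total of $M>0$ units is released at $s$ at a bounded measurable rate $u(\theta)\ge0$. Let $U(\theta)=\int_0^\theta u$, and let $\hat\theta<\infty$ be the first time at which $U=M$. The inflow is *constant* if $u=c_0$ on $[0,\hat\theta]$. It is *nondecreasing* if $u$ is nondecreasing on that interval.

Flow entering edge $e$ joins a FIFO queue that operates at capacity $c_e$, and then travels for $d_e$ time units. Let $q_e(\xi)$ be the waiting time of flow that enters at time $\xi$. The earliest time at which flow released at $\theta$ can reach a vertex is given by the labels
$$l_s(\theta)=\theta,\qquad l_w(\theta)=\min_{e=(v,w)}\{l_v(\theta)+q_e(l_v(\theta))+d_e\}.$$

**Equilibrium Flow.** In an equilibrium, flow uses only edges that attain this minimum, up to null sets. Equilibria exist [3]. The completion time and the total delay of an equilibrium are
$$T=l_t(\hat\theta),\qquad D=\int_0^{\hat\theta}u(\theta)\,l_t(\theta)\,d\theta .$$
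For constant inflow we also index players by the amount $m$ of flow ahead of them. We write $L_v(m)=l_v(m/c_0)$ and $L=L_t$. Then $T=L(M)$ and $D=\int_0^ML$.

**Optimal Flows over Time.** Let $T^*$ and $D^*$ be the least completion time and the least total delay of any flow over time in the original network. Such a flow may wait at the source. Define
$$a(m)=\min\left\{\frac{d(f)+m}{|f|}\ :\ f\text{ feasible},\ 0<|f|\le c_0\right\},\tag{1}$$
where the constraint $|f|\le c_0$ is omitted when we treat variable inflow. For $m>0$, let $f^m$ be a minimizer. It can be chosen among the vertices of the flow polytope, since it maximizes the linear function $a(m)|f|-d(f)$. The substitution $g=f/|f|$, $p=1/|f|$ turns (1) into a linear program.

The function $a$ is nonnegative, nondecreasing and concave. Hence $a(m)/m$ is nonincreasing.

We use two classical facts [5, 6, 7]. Sending $m>0$ units from $s$ to $t$ takes time at least $a(m)$. For constant inflow, an earliest arrival flow delivers $m$ units by time $a(m)$, for all $m\le M$ at once. Thus, for constant inflow,
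$$T^*=a(M),\qquad D^*=\int_0^Ma(m)\,dm.\tag{2}$$
For variable inflow, applying the first fact to the flow released after time $\theta$ gives
$$\theta+a(M-U(\theta))\le T^*\qquad(0\le\theta\le\hat\theta).\tag{3}$$
The case $\theta=\hat\theta$ follows by taking a limit.

**Stackelberg Strategies.** The leader chooses capacities $0\le c'_e\le c_e$. Edges of capacity zero and vertices that become unreachable are deleted. The leader may also install a *meter* of rate $R$. This is an initial edge of capacity $R$ and delay zero through which all flow passes before it reaches $s$. A strategy *enforces* a bound if every equilibrium of the modified game satisfies it.

To *trim to* a feasible flow $f$ is to set $c'_e=f_e$ on the edges leaving $s$. The other edges may be left alone or given any capacity in $[f_e,c_e]$. The strategy $S(m)$ trims to $f^m$.

The strategy of [1] is a version of $S(M)$ that lowers every capacity to $f^M_e$ and adds a meter of rate $|f^M|$. Our bounds for $S(M)$ cover it, because we may regard the meter as the only edge leaving the source.

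## 3 The Structure of Equilibria

In this section and in Theorem 3, capacities are those of the network in which the game is played. Fix an equilibrium. For $e=(v,w)$, let $x_e(\theta)$ be the amount of flow that has entered $e$ by time $l_v(\theta)$, and let $y_e(\theta)=q_e(l_v(\theta))$.

**Theorem 1** ([8]; [3, §§2–3]). *The functions $l_v$ and $x_e$ are nondecreasing and locally absolutely continuous, and $y_e=\max\{0,\,l_w-l_v-d_e\}$ for $e=(v,w)$. For almost every $\theta$:*

*(i) $x'(\theta)$ is a static $s$-$t$ flow of value $u(\theta)$, supported on the acyclic set of edges with $l_w\ge l_v+d_e$;*

*(ii) $x'_e\le c_el'_w$ for every edge $e=(v,w)$, with equality if $y_e>0$.*

The *queue volume* seen by player $\theta$ is
$$Z(\theta)=\sum_ec_ey_e(\theta).$$
It is absolutely continuous on $[0,\hat\theta]$, and $Z(0)=0$.

**Lemma 2** (cf. [1, 4]). *For every feasible static flow $f$ and every $\theta$,*
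$$|f|\,(l_t(\theta)-\theta)\le d(f)+Z(\theta).$$

*Proof.* Multiply $l_w-l_v\le d_e+y_e$ by $f_e$ and sum over the edges. By flow conservation, the left side is $|f|(l_t-l_s)$. On the right side use $f_e\le c_e$. □

## 4 Stackelberg Strategies for the Time Price of Anarchy

All our upper bounds rest on the following result, which is proved in Section 6. Part (i) is essentially Lemma 18 of [1]. Part (ii) is what makes the meter unnecessary.

**Theorem 3.** *Let $F$ be the total capacity of the edges leaving $s$. In any equilibrium, for almost every $\theta$,*

*(i) $Z'\le u\ln l'_t$, and*

*(ii) $F+Z'\le\max\{u,F\}+u\ln(Fl'_t/u)$.*

*The logarithmic terms are read as zero when $u(\theta)=0$.*

The logarithmic terms are integrable: the theorem bounds them below, and $\ln y\le y/\mathrm e$ bounds them above. Integrating (ii) and applying Lemma 2 at $\hat\theta$ gives the next statement.

**Corollary 4.** *If the leader trims to a flow $f$ of value $F>0$, then*
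$$FT\le d(f)+\int_0^{\hat\theta}\Big(\max\{u,F\}+u\ln\frac{Fl_t'}{u}\Big)d\theta .$$

For constant inflow, this one inequality also controls weighted averages of the arrival times.

**Lemma 5.** *Let the inflow be constant, and let the leader trim to a flow $f$ with $0<|f|\le c_0$. Let $z\in(0,1]$, and let $W:[0,M]\to[0,1]$ be measurable with $zW<1$ almost everywhere. Then*
$$z\Big(L(0)+\int_0^MWL'\Big)\le\frac1{|f|}\Big(d(f)-\int_0^M\ln(1-zW)\Big).$$

*Proof.* Put $F=|f|$. Since $F\le c_0$, substituting $m=c_0\theta$ in Corollary 4 gives
$$FL(M)\le d(f)+\int_0^M\big(1+\ln(FL')\big).$$
For $\gamma,y>0$ we have $1+\ln y\le\gamma y-\ln\gamma$. Apply this with $y=FL'$ and $\gamma=1-zW$, and use $L(M)=L(0)+\int_0^M L'$. The result is
$$F\Big(L(0)+z\int_0^MWL'\Big)\le d(f)-\int_0^M\ln(1-zW).$$
Finally, $zL(0)\le L(0)$. □

**Theorem 6.** *For constant inflow and every $\kappa>0$, the strategy $S(\kappa M)$ enforces*
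$$T\le\frac{a(\kappa M)}{1-\mathrm e^{-\kappa}}.$$
*In particular, $S(M)$ enforces $T\le\frac{\mathrm e}{\mathrm e-1}T^*$ without a meter.*

*Proof.* Apply Lemma 5 with $f=f^{\kappa M}$, $W=1$ and $z=1-\mathrm e^{-\kappa}$. □

The same factor can be enforced when the inflow rises over time.

**Theorem 7.** *For nondecreasing inflow, trimming to a suitable static flow enforces $T\le\frac{\mathrm e}{\mathrm e-1}T^*$. If $u$ is piecewise constant, this flow can be computed in polynomial time.*

*Proof.* Let $P$ be the polyhedron of pairs $(g,p)$, where $g$ is a static flow of value 1 and $g_e\le pc_e$ for all $e$. Define
$$H(\theta;g,p)=\theta+d(g)+p\,(M-U(\theta)).$$
This function is affine in $(g,p)$. It is continuous and concave in $\theta\in[0,\hat\theta]$, because $U$ is convex there. By the minimax theorem and (3),
$$\inf_{P}\max_\theta H=\max_\theta\inf_PH=\max_\theta\{\theta+a(M-U(\theta))\}\le T^*.$$
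The infimum on the left is attained, since $\max_\theta H\ge pM$ makes the sublevel sets compact. For piecewise constant $u$, only the breakpoints and endpoints matter, and the problem is a linear program.

Trim to $f=g/p$ for an optimal pair, and put $F=|f|=1/p$. Since $u$ is nondecreasing, there is a $\theta_0\in[0,\hat\theta]$ with $u\le F$ before $\theta_0$ and $u\ge F$ after it. Therefore
$$d(f)+\int_0^{\hat\theta}\max\{u,F\}=d(f)+F\theta_0+M-U(\theta_0)=F\,H(\theta_0;g,p)\le FT^*.$$
Also $u\ln(Fl'_t/u)\le Fl'_t/\mathrm e$. Corollary 4 now gives $FT\le FT^*+FT/\mathrm e$. □

For arbitrary inflow we use a meter. In [1, 4] its rate is $|f^M|$, the peak rate of the quickest flow. We use the average rate instead, and keep all other capacity available.

**Theorem 8.** *For arbitrary inflow, a meter of rate $R=M/a(M)$, with no other change, enforces $T\le2T^*$.*

*Proof.* The last player leaves the meter at time
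$$\tilde\theta=\max_{0\le\theta\le\hat\theta}\Big\{\theta+\frac{M-U(\theta)}R\Big\}.$$
For $m\le M$ we have $m/R=m\,a(M)/M\le a(m)$. Hence $\tilde\theta\le T^*$ by (3). Taking $\theta=0$ in (3) also gives $a(M)\le T^*$.

Behind the meter, the flow is an equilibrium of the original network for an inflow $\tilde u\le R$ that ends at time $\tilde\theta$. We use the labels of this game, so $T=l_t(\tilde\theta)$. By Theorem 3(i),
$$Z(\tilde\theta)\le\int_0^{\tilde\theta}\tilde u\ln l'_t\le\frac R{\mathrm e}\int_0^{\tilde\theta}l'_t\le\frac{RT}{\mathrm e}.$$
Lemma 2, applied to $f^M$, yields
$$T\le\tilde\theta+\frac{d(f^M)+Z(\tilde\theta)}{|f^M|}\le T^*+a(M)\max\Big\{1,\frac{Z(\tilde\theta)}M\Big\}\le T^*+\max\Big\{T^*,\frac T{\mathrm e}\Big\}.$$
Thus $T\le2T^*$ or $T\le\frac{\mathrm e}{\mathrm e-1}T^*$, and the second bound implies the first. □

## 5 The Total Delay Price of Anarchy

In this section the inflow is constant. For $z\in[0,1]$, define
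$$\Phi(z)=-\int_0^1\ln(1-zw)\,dw=\sum_{n\ge1}\frac{z^n}{n(n+1)}.$$
This function increases continuously from $\Phi(0)=0$ to $\Phi(1)=1$. Termwise integration gives
$$\int_0^1z\,\Phi'(z)\,dz=\sum_{n\ge1}\frac1{(n+1)^2}=\frac{\pi^2}6-1.\tag{4}$$

**Lemma 9.** *If $z\in(0,1]$ and $m\ge M\Phi(z)$, then $S(m)$ enforces $D\le M\,a(m)/z$.*

*Proof.* Apply Lemma 5 with $f=f^m$ and $W(\sigma)=1-\sigma/M$. Integration by parts shows that $L(0)+\int_0^MWL'=D/M$. Moreover, $-\int_0^M\ln(1-zW)=M\Phi(z)\le m$. □

The leader thus has one guarantee for each $z$. If all of them are large, then $a$ is large everywhere, and so is the optimum.

**Theorem 10.** *For some $m\in(0,M]$, the strategy $S(m)$ enforces*
$$D\le\frac6{\pi^2-6}\,D^*.$$
*For every $\varepsilon>0$, a strategy enforcing the factor $6/(\pi^2-6)+\varepsilon$ can be computed in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Let $K=\inf_{0<z\le1}a(M\Phi(z))/z$. There are only finitely many vertex flows $f^m$, so one of them occurs infinitely often along a sequence approaching this infimum. By Lemma 9, trimming to that flow enforces $D\le MK$. On the other hand, (2) and (4) give
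$$D^*=M\int_0^1a(M\Phi(z))\,\Phi'(z)\,dz\ge MK\int_0^1z\,\Phi'(z)\,dz=MK\Big(\frac{\pi^2}6-1\Big).$$

For the algorithm, fix an integer $k$. For $i=1,\dots,k$, let $z_i=i/k$ and choose a rational $m_i$ with
$$M\Phi(z_i)\le m_i\le(1+1/k)M\Phi(z_i).$$
Use $S(m_i)$ for the index that minimizes $a(m_i)/z_i$, and call this minimum $K_k$. Then $D\le MK_k$ by Lemma 9. Since $a$ is nondecreasing and $a(m)/m$ is nonincreasing,
$$a(M\Phi(z))\ge K_k\,\frac{z-1/k}{1+1/k}\qquad(0\le z\le1).$$
Hence $D^*\ge MK_k(\pi^2/6-1-1/k)/(1+1/k)$, and $k=O(1/\varepsilon)$ suffices. □

A different rule for choosing $m$ serves both objectives.

**Theorem 11.** *For every $\varepsilon>0$, one can compute, in time polynomial in the input size and $1/\varepsilon$, a strategy $S(m)$ that enforces both*
$$T\le\frac{\mathrm e}{\mathrm e-1}T^*\qquad\text{and}\qquad D\le(\mathrm e-1+\varepsilon)D^*.$$

The proof is in Appendix B. Neither of the last two theorems holds for the strategy of [1].

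**Proposition 12.** *The strategy $S(M)$ enforces $D\le MT^*\le2D^*$. For the strategy of [1], the factor 2 cannot be improved.*

*Proof.* Lemma 9 with $z=1$ gives $D\le Ma(M)=MT^*$. Since $a(m)\ge m\,a(M)/M$ on $[0,M]$, we have $D^*\ge MT^*/2$, as in Lemma 9 of [1]. Appendix A gives the tight example. □

## 6 The Growth of the Queues

We now prove Theorem 3. Step 1 bounds the growth of a single queue, and Step 2 sums these bounds along paths. Both follow [1]. Step 3 treats the edges leaving the source separately.

The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. We may therefore fix a time $\theta$ with the following properties: all derivatives exist, Theorem 1 applies, and each of the functions $y_e$ and $l_w-l_v-d_e$ has derivative zero if its value is zero.

**Step 1: A single edge.** Let $e=(v,w)$, and suppose first that $x'_e=0$. If $y_e=0$, then $y'_e=0$. If $y_e>0$, then $l'_w=0$ by Theorem 1(ii), and so $y'_e=-l'_v$. In both cases,
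$$y'_e\le0.\tag{5}$$
When $u(\theta)=0$ we have $x'=0$, so (5) gives $Z'\le 0$ and both claims hold. Assume from now on that $u=u(\theta)>0$.

Suppose that $x'_e>0$. Then $l'_w>0$ by Theorem 1(ii). Also $l'_v>0$, since $v$ is either $s$ or the head of another edge that carries flow. If $y_e>0$, then $y'_e=l'_w-l'_v$ and $c_e=x'_e/l'_w$. If $y_e=0$, then $l_w=l_v+d_e$ by Theorem 1(i), so $y'_e=l'_w-l'_v=0$. In both cases,
$$y'_e=l'_w-l'_v\qquad\text{and}\qquad c_ey'_e=x'_e\Big(1-\frac{l'_v}{l'_w}\Big)\le x'_e\ln\frac{l'_w}{l'_v}.\tag{6}$$

**Step 2: Summing along paths.** Decompose $x'$ into $s$-$t$ paths. The logarithms in (6) telescope along each path, and $l'_s=1$. Together with (5), this gives $Z'\le u\ln l'_t$, which is part (i).

Let $E_s$ be the set of edges leaving $s$, and put $\lambda_e=1+y'_e$ for $e\in E_s$. If $e=(s,w)$ carries flow, then $\lambda_e=l'_w>0$ by (6). Telescoping from the second edge of each path gives
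$$\sum_{e\notin E_s}c_ey'_e\le u\ln l'_t-\sum_{e\in E_s}x'_e\ln\lambda_e,$$
where logarithmic terms with $x'_e=0$ are omitted. Since $\sum_{E_s}c_e=F$ and $\sum_{E_s}x'_e=u$, we obtain
$$F+Z'\le u\ln\frac{Fl'_t}u+\sum_{e\in E_s}\Big(c_e\lambda_e-x'_e\ln\frac{F\lambda_e}u\Big).\tag{7}$$

**Step 3: The edges leaving the source.** We claim that the summand for $e$ in (7) is at most $c_e\max\{1,u/F\}$. Put $\mu=F\lambda_e/u$.

- If $x'_e=0$, the summand is $c_e\lambda_e\le c_e$ by (5).
- Suppose that $x'_e>0$, and that $y_e>0$ or $\mu\le1$. Theorem 1(ii) gives $x'_e\le c_e\lambda_e$, with equality if $y_e>0$. Either way, $-x'_e\ln\mu\le-c_e\lambda_e\ln\mu$. The summand is therefore at most
$$c_e\lambda_e(1-\ln\mu)=\frac{c_eu}F\,\mu(1-\ln\mu)\le\frac{c_eu}F.$$
- Suppose that $x'_e>0$, $y_e=0$ and $\mu>1$. Then $\lambda_e=1$ and $\ln\mu>0$, so the summand is at most $c_e$.

The sum in (7) is thus at most $\max\{F,u\}$, which proves part (ii). □

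## 7 Lower Bounds for All Strategies

**Theorem 13.** *The following hold even if the leader may lower all capacities and install a meter.*

*(i) For constant inflow and each $\kappa>0$, no bound on $T/a(\kappa M)$ below $1/(1-\mathrm e^{-\kappa})$ can be enforced in all instances. In particular, the factor $\mathrm e/(\mathrm e-1)$ in Theorems 6 and 7 is optimal.*

*(ii) For constant inflow, there is an instance in which $D>1.504\,D^*$ under every strategy.*

*(iii) For arbitrary inflow, no bound on $T/T^*$ below 2 can be enforced in all instances.*

We only consider strategies that leave an $s$-$t$ path. Parts (i) and (ii) use *chains*. A chain has vertices $s=v_0,\dots,v_n=t$, and each of its edges leads from some $v_{j-1}$ to $v_j$. Whatever the leader does to a chain, the result is again a chain. The following lemma is proved in Appendix C.

**Lemma 14.** *In any equilibrium on a chain with constant inflow, each function $L_{v_j}-L_{v_{j-1}}$ is nondecreasing on $[0,M]$.*

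**Lemma 15.** *Let $c_0>1$. Let $h:[0,c_0]\to\mathbb R$ be continuous, zero on $[0,1]$, and strictly increasing on $[1,c_0]$. For every $\eta>0$, there is a chain with inflow $c_0$ such that, for all $m>0$,*
$$a(m)\le\eta+a_h(m),\qquad\text{where}\quad a_h(m)=\min_{0<F\le c_0}\frac1F\Big(m+\int_0^Fh\Big).$$
*Moreover, under every strategy and in every equilibrium,*
$$L(m)\ge\min_{1\le b\le c_0}\Big\{h(b)+\frac mb\Big\}\qquad(0\le m\le M).$$

*Proof.* Choose $c_0=b_0>b_1>\dots>b_n=1$ so that each $\delta_j=h(b_{j-1})-h(b_j)$ is at most $\eta$. Join $v_{j-1}$ to $v_j$ by a *fast* edge of capacity $b_j$ and delay 0, and by a *slow* edge of capacity $c_0$ and delay $\delta_j$.

The static flow of value $F\le c_0$ that fills the fast edges first has cost
$$\sum_j\delta_j(F-b_j)_+=\int_0^F\sum_{j:\,b_j<b}\delta_j\,db\le\int_0^F(h(b)+\eta)\,db.$$
This proves the bound on $a$.

Now fix a strategy and an equilibrium, and write $L_j=L_{v_j}$. Suppose that $L_j(m)-L_{j-1}(m)<\delta_j$. By Lemma 14, the same holds on all of $[0,m]$. The first $m$ units then all use the fast edge, so $L_j(m)\ge m/b_j$. Thus, in all cases,
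$$L_j(m)\ge\min\{L_{j-1}(m)+\delta_j,\ m/b_j\}.$$
With or without a meter, $L_0(m)\ge m/b_0$. By induction,
$$L_n(m)\ge\min_{0\le i\le n}\Big\{\frac m{b_i}+\sum_{j>i}\delta_j\Big\}=\min_{0\le i\le n}\Big\{\frac m{b_i}+h(b_i)\Big\}.\qquad\square$$

*Proof of Theorem 13(i).* Take $M=1$, $c_0=\mathrm e^\kappa$, and $h(b)=1-1/b$ on $[1,c_0]$. Lemma 15 gives $T=L(1)\ge1$ under every strategy. Choosing $F=c_0$ gives
$$a(\kappa)\le\eta+\frac{\kappa+(\mathrm e^\kappa-1-\kappa)}{\mathrm e^\kappa}=\eta+1-\mathrm e^{-\kappa}.$$
Let $\eta$ tend to zero. □

*Proof of Theorem 13(ii).* For $\rho>1$, put $\omega=\sqrt{\rho-1/4}$, and consider the equation
$$\frac{\pi-\arctan2\omega}\omega=\ln\frac\rho{(\rho-1)^2}.\tag{8}$$
To four decimals, its two sides are $1.7777$ and $1.7785$ at $\rho=1.504$. They are $1.7769$ and $1.7752$ at $\rho=1.505$. Fix a root $\rho\in(1.504,1.505)$, and set
$$c_0=\frac\rho{(\rho-1)^2},\qquad M=\frac\rho{\rho-1}.$$
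On $[1,c_0]$, define
$$\psi(b)=\frac1{\sqrt b}\Big(\cos(\omega\ln b)+\frac{\sin(\omega\ln b)}{2\omega}\Big),\qquad\varphi(b)=\frac\rho\omega\sqrt b\,\sin(\omega\ln b).$$
Differentiation gives
$$\varphi=-b^2\psi',\qquad\varphi'=\rho\psi.\tag{9}$$
By (8), $\omega\ln c_0=\pi-\arctan2\omega$. Hence $\psi$ decreases strictly from 1 to 0, and $\varphi$ increases strictly from 0 to $\sqrt{\rho c_0}=M$. Apply Lemma 15 with $h=1-\psi$ on $[1,c_0]$, and let $J=\int_1^{c_0}\psi^2$.

We first bound the equilibrium. The derivative of $h(b)+m/b$ in $b$ is $(\varphi(b)-m)/b^2$, so the minimum is attained where $\varphi(b)=m$. Substitute $m=\varphi(b)$, use (9), and integrate by parts. Under every strategy,
$$D\ge\int_1^{c_0}\Big(1-\psi+\frac\varphi b\Big)\varphi'\,db=M-\rho J-\rho\int_1^{c_0}b\,\psi\psi'\,db=M+\frac\rho2-\frac{\rho J}2.$$

Next we bound the optimum. For $m>0$, we have $a_h(m)\le\tau$ exactly when $m\le A(\tau)$, where $A(\tau)=\int_0^{c_0}(\tau-h(b))_+\,db$. By (9),
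$$A(1)=1+\int_1^{c_0}\psi=1+M/\rho=M.$$
Therefore
$$\int_0^Ma_h=\int_0^1(M-A(\tau))\,d\tau=M-\frac12\int_0^{c_0}(1-h)^2=M-\frac12-\frac J2.$$
Since $(\rho-1)M=\rho$, the lower bound on $D$ is exactly $\rho$ times this quantity. Finally, $D^*\le\eta M+\int_0^Ma_h$. As $\rho>1.504$, a small enough $\eta$ gives the claim. □

*Proof of Theorem 13(iii).* Join $s$ to $t$ by a fast edge of capacity $\eta$ and delay 0, and by a slow edge of capacity 1 and delay 1. Let $u=1+\eta$ on $[0,2\eta]$, and let $u=\eta$ on $(2\eta,1+2\eta]$. Then $M>2\eta$. Sending rate $\eta$ on the fast edge and the rest on the slow edge shows that $T^*\le1+2\eta$.

Suppose that some strategy has an equilibrium with $T<2$. A meter, if there is one, has rate greater than $\eta$, since $M/\eta>2$. So flow reaches $s$ at rate at least $\eta$ until the last player does, at a time $\tilde\theta\ge1+2\eta$. Use the labels of the game behind the meter, and let $Q(\theta)=l_t(\theta)-\theta$.

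The fast edge alone cannot carry $M$ units by time 2. Hence the slow edge is used, and $Q\ge1$ at some time in $[0,\tilde\theta]$. Whenever $Q<1$, all flow enters the fast edge, and Theorem 1(ii) gives $l'_t\ge1$ almost everywhere. So $Q$ cannot fall below 1 once it has reached 1. Thus $T\ge\tilde\theta+1>2$, a contradiction.

Every strategy therefore has $T/T^*\ge2/(1+2\eta)$. □

## References

[1] U. Bhaskar, L. Fleischer and E. Anshelevich. A Stackelberg strategy for routing flow over time. *Games and Economic Behavior* 92, 2015. Lemma numbers refer to arXiv:1010.3034.

[2] X. Chen, X. Deng and C. Wang. Network topology that excludes Braess's paradox and maintains monotonicity in flows over time. arXiv:2609.32738, 2026.

[3] R. Cominetti, J. Correa and O. Larré. Dynamic equilibria in fluid queueing networks. *Operations Research* 63, 2015. arXiv:1401.6914.

[4] J. Correa, A. Cristi and T. Oosterwijk. On the price of anarchy for flows over time. *Mathematics of Operations Research* 47, 2022.

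[5] L. Fleischer and É. Tardos. Efficient continuous-time dynamic network flow algorithms. *Operations Research Letters* 23, 1998.

[6] L. R. Ford and D. R. Fulkerson. Constructing maximal dynamic flows from static flows. *Operations Research* 6, 1958.

[7] D. Gale. Transient flows in networks. *Michigan Mathematical Journal* 6, 1959.

[8] R. Koch and M. Skutella. Nash equilibria and the price of anarchy for flows over time. *Theory of Computing Systems* 49, 2011.

[9] M. Macko, K. Larson and Ľ. Steskal. Braess's paradox for flows over time. *Theory of Computing Systems* 53, 2013.

[10] T. Roughgarden. On the severity of Braess's paradox: designing networks for selfish users is hard. *Journal of Computer and System Sciences* 72, 2006.

[11] D. Schmand, T. Schürenberg and M. Strehler. On the price of anarchy in packet routing games with FIFO. arXiv:2502.04811, 2025.

## A An Example

We complete the proof of Proposition 12, using a generalized Braess graph of the kind studied in [10]. Besides $s$ and $t$, the vertices are $v_i,w_i$ for $1\le i\le k$. All edges have capacity 1, and their delays are as follows:

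- $(s,v_i)$ has delay $i-1$, and $(w_i,t)$ has delay $k-i$;
- $(v_i,w_i)$ has delay 0, and so does $(w_i,v_{i+1})$ for $i<k$.

Let $c_0=k$ and $M=k+1$.

A path that uses $j$ of the edges $(v_i,w_i)$ has delay $k-j$. Every feasible flow therefore has $d(f)\ge k|f|-k$, and
$$\frac{d(f)+M}{|f|}\ge k+\frac1{|f|}\ge k+\frac1k.$$
Equality throughout holds exactly for the unique flow of value $k$. This flow uses no edge $(w_i,v_{i+1})$, so the strategy of [1] deletes those edges. Every remaining path has delay $k-1$, which gives $D\ge M(k-1)$.

The original network has a path of delay 0 and capacity 1. Hence $a(m)\le m$ and $D^*\le M^2/2$. So $D/D^*\ge2(k-1)/(k+1)$, which tends to 2.

## B Proofs from Section 5

*Proof of Theorem 11.* Let $\beta=1-1/\mathrm e$. We first show that
$$\Phi(z)\le-\ln(1-\beta z)\qquad(0\le z\le1).\tag{10}$$
The right side minus the left side is $\sum_{n\ge1}\gamma_nz^n$, where $\gamma_n=\frac1n\big(\beta^n-\frac1{n+1}\big)$. The sequence $(n+1)\beta^n$ decreases for $n\ge1$, and $4\beta^3>1>5\beta^4$. Thus $\gamma_n>0$ for $n\le3$, and $\gamma_n<0$ for $n\ge4$. Both sides of (10) equal 1 at $z=1$, so $\sum\gamma_n=0$. It follows that $\sum\gamma_nz^n\ge z^3\sum\gamma_n=0$.

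Fix an integer $k\ge3$. For $i=1,\dots,k$, put
$$B_i=\frac{a(iM/k)}{1-\mathrm e^{-i/k}},\qquad B=\min_iB_i.$$
Choose an index $i$ with $B_i\le B_k$ and $B_i\le(1+1/k)B$. To do this in polynomial time, enclose each $B_j$ in a rational interval of relative width $1/(3k)$. Take the index with the least upper endpoint if that endpoint is at most the lower endpoint for $B_k$. Otherwise take $i=k$.

The leader plays $S(iM/k)$. By Theorem 6,
$$T\le B_i\le B_k=\frac{\mathrm e}{\mathrm e-1}T^*.$$
Put $z=(1-\mathrm e^{-i/k})/\beta\in(0,1]$. By (10), $\Phi(z)\le i/k$. Lemma 9 then gives
$$D\le M\,a(iM/k)/z=M\beta B_i\le M\beta(1+1/k)B.$$
Since $a$ is nondecreasing, rounding $\sigma\in[0,1]$ down to a multiple of $1/k$ shows that $a(\sigma M)\ge B(1-\mathrm e^{-\sigma}-1/k)$. Integrating gives $D^*\ge MB(1/\mathrm e-1/k)$. Hence
$$\frac D{D^*}\le\frac{\beta(1+1/k)}{1/\mathrm e-1/k}=\mathrm e-1+O(1/k),$$
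and $k=O(1/\varepsilon)$ suffices. □

## C Proofs from Section 7

*Proof of Lemma 14.* At the first vertex of the chain, the label is linear in $m$. By induction, it suffices to prove the following for consecutive vertices $v,w$: if $L_v$ is concave, then $Q=L_w-L_v$ is nondecreasing and $L_w$ is concave.

Let $C^-(q)$ be the total capacity of the edges from $v$ to $w$ with delay less than $q$. Let $C^+(q)$ be the total capacity of those with delay at most $q$. Summing Theorem 1(ii) over these edges, and using Theorem 1(i), gives
$$C^-(Q)\,L'_w\le1\le C^+(Q)\,L'_w\qquad\text{almost everywhere.}\tag{11}$$
Also $Q(m)\ge Q(0)$ for all $m$, since $Q(0)$ is the least delay of an edge from $v$ to $w$.

Suppose that $Q(m_1)>Q(m_2)$ for some $m_1<m_2$. Choose an open interval $I\subset(Q(m_2),Q(m_1))$ that contains no edge delay. On $I$, both $C^-$ and $C^+$ equal a constant $C>0$. By (11), $Q'=1/C-L'_v$ almost everywhere on $\{Q\in I\}$. The function $1/C-L'_v$ is nondecreasing. But $Q$ crosses $I$ upward before $m_1$ and downward after $m_1$, so this function is positive at some point and negative at a later one. This contradiction shows that $Q$ is nondecreasing.

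If $Q(m)$ is not an edge delay, then (11) gives $L'_w=1/C^-(Q)=1/C^+(Q)$. At almost every other point, $Q'=0$ and so $L'_w=L'_v$. Using (11) again, we see that almost everywhere $L'_w$ is the median of
$$1/C^+(Q),\qquad L'_v,\qquad1/C^-(Q),$$
where $1/0=\infty$. All three are nonincreasing in $m$, and so is their median. Since $L_w$ is absolutely continuous, it is concave. □
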